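\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ah}{\widehat{A}}
\newcommand{\Lh}{\widehat{L}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Jacobi's equation and anomaly cancellation]{Jacobi's differential equation and generalized anomaly cancellation formulas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cancellation formula of Han and Huang for $(8k+2)$-dimensional Riemannian manifolds, on the level of differential forms and with the original virtual bundles. The proof uses no modular invariance, and its only analytic tool is Liouville's theorem. It also gives their formulas in the other even dimensions, with a correction in dimension $8k+6$.
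\end{abstract}

\maketitle

\section{Introduction}

The ``miraculous cancellation'' of Alvarez-Gaum\'e and Witten \cite{AW} is the identity
\begin{equation}
\{\Lh(TM)\}^{(12)}=\{8\Ah(TM)\ch(T_\C M)-32\Ah(TM)\}^{(12)}
\end{equation}
between characteristic forms of a Riemannian $12$-manifold $M$. Liu \cite{Liu} extended it to all dimensions divisible by four, building on the work of Hirzebruch and Landweber on elliptic genera (see \cite{HBJ,La}). Han and Zhang \cite{HZ} then found a version twisted by a complex line bundle.

For their proof of the Finashin congruence, Han and Zhang needed a companion formula on an $(8k+2)$-dimensional manifold $B$ carrying an oriented plane bundle $N$ with Euler form $e$. With $W=T_\C B+N_\C$, it reads
\begin{equation}\label{main}
\begin{split}
&\Big\{\Lh(TB)\tanh\frac e2\Big\}^{(8k+2)}\\
&\quad=8\sum_{r=0}^k2^{6k-6r}
\left\{\Ah(TB)\frac{\ch b_r(W,\C^2)-\cosh\frac e2\,\ch b_r(W,N_\C)}{2\sinh\frac e2}\right\}^{(8k+2)},
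\end{split}
\end{equation}
where the $b_r$ are the virtual bundles recalled in \S2.3. They obtained the integrated formula by cobordism. The identity of forms is the main theorem of Han and Huang \cite[Theorem 3.1]{HH}.

The proofs in \cite{HH,HZ} go through modular invariance, as do the later extensions known to us, such as \cite{HLZ,LW,Wa}. One constructs two $q$-series of forms and applies the transformation laws of the theta functions under $SL_2(\Z)$. These show that the series are modular forms of level two, exchanged by $\tau\mapsto-1/\tau$. One then invokes the structure theorem for the ring of such forms.

The purpose of this article is to prove \eqref{main} without the second series, the modular transformation laws or the structure theorem. Let $F=x+\cdots$ solve $F'^2=1-2\delta F^2+\eps F^4$, let $\pm x_j$ be the Chern roots of $T_\C B$, and consider
\[
\frac{1-F'(e)}{F(e)}\prod_j\frac{x_j}{F(x_j)}.
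\]
By rescaling, its top component is a weighted homogeneous polynomial in $\delta$ and $\eps$. Specializing $F$ to a quotient of theta functions identifies the coefficients of this polynomial with the forms on the right of \eqref{main}. Specializing $F$ to $2\tanh(x/2)$ gives the left side.

Several ingredients are classical. The differential equation is Jacobi's (cf.\ \cite[Chapters 21, 22]{WW}), and we include its proof. The series $F$ defines Ochanine's elliptic genus \cite{O}; for its product expansion see Zagier \cite{Za}. The idea of expanding that genus in $8\delta$ and $\eps$ and specializing to the signature is due to Hirzebruch and Landweber \cite{HBJ,La}, and is the closest antecedent of our argument. What we add is the observation that the twisting factor of Han and Zhang is the derivative $F'(e)$. With it, the twisted formulas follow from the differential equation alone.

Section 2 contains the definitions and three short lemmas. In Section 3 we prove \eqref{main} and the other formulas of \cite{HH}. Section 4 relates them to the formulas of \cite{HZ,Liu}.

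\section{Characteristic forms and Jacobi's equation}

In this section we fix notation and prove everything that is needed later.

\subsection{Characteristic forms}
Let $B$ be an oriented Riemannian manifold of dimension $2d$ with its Levi-Civita connection. Let $N$ be an oriented Euclidean plane bundle on $B$ with a Euclidean connection. All virtual bundles below are associated to virtual representations of $SO(2d)\times SO(2)$. They carry the induced connections, which we omit from the notation.

We compute in $\Q[[x_1,\dots,x_d,e]]$, where $\pm x_j$ and $\pm e$ are the formal Chern roots of $T_\C B$ and $N_\C$. A series in $e$ and the elementary symmetric functions of the $x_j^2$ defines a differential form, by substituting the Euler form of $N$ and the Pontrjagin forms of $B$ (cf.\ \cite{Zh}). An identity of such series is therefore an identity of forms. We write $\{\ \}^{(2d)}$ for the part of degree $d$ in the variables, which gives the form of top degree. The normalizations are those of \cite{HH}:
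\[
\Ah=\Ah(TB)=\prod_{j=1}^d\frac{x_j}{2\sinh(x_j/2)},\qquad
\Lh=\Lh(TB)=\prod_{j=1}^d\frac{x_j}{\tanh(x_j/2)}.
\]
Quotients such as the one in \eqref{main} are taken in the power series ring, before forms are substituted. They exist because the numerators vanish at $e=0$.

Put $\widetilde E=E-\C^{\operatorname{rk}E}$. The total exterior and symmetric powers $\Lambda_a$ and $S_a=1/\Lambda_{-a}$ take sums to products. Each pair of roots $\pm x$ of $E$ contributes to $\ch\Lambda_a(\widetilde E)$ the factor
\begin{equation}\label{lambda}
\lambda_a(x)=\frac{(1+az)(1+az^{-1})}{(1+a)^2},\qquad z=\exp x.
\end{equation}

\subsection{Jacobi's differential equation}
Fix $\tau$ in the upper half plane, and write $q^s=\exp(2\pi i\tau s)$ and $t=q^{1/2}$. Define
\begin{align*}
\theta(x)&=2q^{1/8}\sinh\tfrac x2\prod_{n\ge1}(1-q^n)(1-q^nz)(1-q^nz^{-1}),\\
\theta_1(x)&=2q^{1/8}\cosh\tfrac x2\prod_{n\ge1}(1-q^n)(1+q^nz)(1+q^nz^{-1}),\\
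\theta_2(x)&=\prod_{n\ge1}(1-q^n)(1-q^{n-1/2}z)(1-q^{n-1/2}z^{-1}),\\
\theta_3(x)&=\prod_{n\ge1}(1-q^n)(1+q^{n-1/2}z)(1+q^{n-1/2}z^{-1}).
\end{align*}
These are the theta functions of \cite{HH} in the variable $x=2\pi iv$, with the first multiplied by $i$. As in that paper, put
\[
\delta_2=-\tfrac18\big(\theta_1(0)^4+\theta_3(0)^4\big),\qquad
\eps_2=\tfrac1{16}\theta_1(0)^4\theta_3(0)^4.
\]
We need the two quotients
\begin{equation}\label{fg}
\begin{split}
f(x)&=\frac{\theta_2(0)}{\theta'(0)}\,\frac{\theta(x)}{\theta_2(x)}
=2\sinh\frac x2\prod_{n\ge1}\frac{\lambda_{-q^n}(x)}{\lambda_{-q^{n-1/2}}(x)},\\
g(x)&=\frac{\theta_2(0)^2}{\theta_1(0)\theta_3(0)}\,\frac{\theta_1(x)\theta_3(x)}{\theta_2(x)^2}
=\cosh\frac x2\prod_{n\ge1}\frac{\lambda_{q^n}(x)\lambda_{q^{n-1/2}}(x)}{\lambda_{-q^{n-1/2}}(x)^2}.
\end{split}
\end{equation}

\begin{lemma}[Jacobi]\label{jacobi}
One has $f'=g$ and $g^2=1-2\delta_2f^2+\eps_2f^4$.
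\end{lemma}

\begin{proof}
Let $\alpha=\pi i$, $\beta=\pi i\tau$ and $\Gamma=2\alpha\Z+2\beta\Z$. Substituting in the products and reindexing gives
\begin{equation}\label{shift}
\begin{split}
(\theta,\theta_1,\theta_2,\theta_3)(x+\alpha)&=(i\theta_1,i\theta,\theta_3,\theta_2)(x),\\
(\theta,\theta_1,\theta_2,\theta_3)(x+\beta)&=q^{-1/8}\exp(-x/2)\,(-\theta_2,\theta_3,\theta,\theta_1)(x).
\end{split}
\end{equation}
So $f$ and $g$ change sign under translation by $2\alpha$ and have period $2\beta$. The products also show that, modulo $\Gamma$, the only pole of $f$ or $g$ is $\beta$, which is simple for $f$ and double for $g$. The only zeros of $g$ are simple ones at $\alpha$ and $\alpha+\beta$.

Let $\omega$ be either of these zeros. Since $f$ is odd and changes sign under translation by $2\omega$, we have $f(\omega+x)=f(\omega-x)$, and hence $f'(\omega)=0$. Also $f(\omega)\ne0$. Thus the $\Gamma$-periodic functions
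\[
\frac{f'}{g}\qquad\text{and}\qquad
\frac1{g^2}\left(1-\frac{f^2}{f(\alpha)^2}\right)\left(1-\frac{f^2}{f(\alpha+\beta)^2}\right)
\]
have no poles. Both equal $1$ at $x=0$, so both are identically $1$ by Liouville's theorem.

Finally, $\prod(1+q^n)=\prod(1-q^{2n})/(1-q^n)=\prod(1-q^{2n-1})^{-1}$, so the products give $2\theta'(0)=\theta_1(0)\theta_2(0)\theta_3(0)$. By \eqref{shift}, it follows that $f(\alpha)=2i/\theta_3(0)^2$ and $f(\alpha+\beta)=2i/\theta_1(0)^2$. Therefore
\[
g^2=\big(1+\tfrac14\theta_3(0)^4f^2\big)\big(1+\tfrac14\theta_1(0)^4f^2\big)
=1-2\delta_2f^2+\eps_2f^4.\qedhere
\]
\end{proof}

As functions of $(x,t)$, all of $f,g,\delta_2,\eps_2$ are holomorphic near $(0,0)$, with rational Taylor coefficients. From now on we regard them as elements of $\Q[[t]][[x]]$, where Lemma \ref{jacobi} continues to hold.

\begin{lemma}\label{universal}
There is a unique series $F=F_{\delta,\eps}=x+O(x^2)$ in $\Q[\delta,\eps][[x]]$ with $F'^2=1-2\delta F^2+\eps F^4$. For $c\in\Q^\times$ it satisfies
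\begin{equation}\label{scale}
F_{c^2\delta,c^4\eps}(x)=c^{-1}F_{\delta,\eps}(cx),
\end{equation}
and in particular it is odd. Moreover,
\begin{equation}\label{special}
F_{1/4,1/16}(x)=2\tanh\frac x2,\qquad F_{\delta_2,\eps_2}=f,\qquad F'_{\delta_2,\eps_2}=g.
\end{equation}
\end{lemma}

\begin{proof}
Write $F=\sum_{j\ge1}a_jx^j$ with $a_1=1$. For $j\ge1$, the coefficient of $x^j$ in the equation expresses $2(j+1)a_{j+1}$ as a polynomial in $\delta,\eps,a_1,\dots,a_j$. This proves existence and uniqueness for $\delta,\eps$ in any commutative $\Q$-algebra. The two sides of \eqref{scale} solve the same equation, so they agree. Uniqueness also gives \eqref{special}, by Lemma \ref{jacobi} and because $y=2\tanh(x/2)$ satisfies $y'=1-y^2/4$.
\end{proof}

\subsection{The virtual bundles $b_r$}
For a virtual bundle $W$ and for $\xi=N_\C$ or $\C^2$, the bundles $B_j(W,\xi)$ of \cite{HH,HZ} are defined by
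\begin{align*}
\Theta_2(W,\xi)&=\bigotimes_{n\ge1}\Big(S_{q^n}(\widetilde W)\otimes
\Lambda_{-q^{n-1/2}}(\widetilde W-2\widetilde\xi)\otimes
\Lambda_{q^{n-1/2}}(\widetilde\xi)\otimes\Lambda_{q^n}(\widetilde\xi)\Big)\\
&=\sum_{j\ge0}B_j(W,\xi)\,t^j.
\end{align*}
By \eqref{lambda} and \eqref{fg}, each pair of roots $\pm x$ of $W$ contributes the factor $2\sinh(x/2)/f(x)$ to $\ch\Theta_2$, and $\xi=N_\C$ contributes $g(e)/\cosh(e/2)$. For $W=T_\C B+lN_\C$ with $l\in\Z$, this gives
\begin{align}
\Ah\,\ch\Theta_2(W,\C^2)&=\left(\frac{2\sinh\frac e2}{f(e)}\right)^{l}\prod_{j=1}^d\frac{x_j}{f(x_j)},\label{ch1}\\
\cosh\frac e2\,\ch\Theta_2(W,N_\C)&=g(e)\,\ch\Theta_2(W,\C^2).\label{ch2}
\end{align}

The defining products show that $8\delta_2=-1-24t+\cdots$ and $\eps_2=t+\cdots$ lie in $\Z[[t]]$. Fix an integer $\nu\ge0$. For $0\le r\le[\nu/2]$, the series $(8\delta_2)^{\nu-2r}\eps_2^r$ begins with $(-1)^\nu t^r$. Hence a series $U=\sum U_jt^j$ with coefficients in any abelian group has a unique expansion
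\begin{equation}\label{expand}
U\equiv\sum_{r=0}^{[\nu/2]}[U]_{\nu,r}\,(8\delta_2)^{\nu-2r}\eps_2^r \pmod{t^{[\nu/2]+1}}.
\end{equation}
This linear system is triangular with diagonal entries $\pm1$. So $[U]_{\nu,r}$ is an integral linear combination of $U_0,\dots,U_r$, whose coefficients depend only on $\nu$ and $r$. Put
\[
b_r^\nu(W,\xi)=[\Theta_2(W,\xi)]_{\nu,r}.
\]
For $\nu=2k+1$, this is the comparison of coefficients that defines the $b_r$ of \cite{HH,HZ} (see \cite[(2.35)]{HZ}). For example, $b_0=-\C$ and $b_1=24(2k+1)\C-B_1$.

\begin{lemma}\label{evaluate}
Let $P(\delta,\eps)$ be a polynomial with coefficients in a $\Q$-vector space, and suppose that $P(c^2\delta,c^4\eps)=c^{2\nu}P(\delta,\eps)$ for all $c\in\Q^\times$. Then
\[
P(\tfrac14,\tfrac1{16})=\sum_{r=0}^{[\nu/2]}2^{\nu-6r}\,[P(\delta_2,\eps_2)]_{\nu,r}.
\]
\end{lemma}

\begin{proof}
By homogeneity, $P=\sum_{r=0}^{[\nu/2]}P_r\,(8\delta)^{\nu-2r}\eps^r$ for some vectors $P_r$. Uniqueness in \eqref{expand} gives $P_r=[P(\delta_2,\eps_2)]_{\nu,r}$. Now set $8\delta=2$ and $\eps=2^{-4}$.
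\end{proof}

\section{Cancellation formulas in even dimensions}

In \S3.1 we treat the dimensions $8k+2$ and $8k+6$ together. In \S3.2 we apply the same argument in an arbitrary even dimension.

\subsection{The formula in dimensions $8k+2$ and $8k+6$}
The case $\nu=2k+1$ of the following theorem is \cite[Theorem 3.1]{HH}.

\begin{theorem}\label{thm1}
Let $\dim B=2d=4\nu-2$ with $\nu\ge1$, and let $W=T_\C B+N_\C$. Then, as differential forms,
\begin{equation}\label{formula}
\Big\{\Lh\tanh\frac e2\Big\}^{(2d)}=\sum_{r=0}^{[\nu/2]}2^{3\nu-6r}h_r,
\end{equation}
where
\[
h_r=\left\{\Ah\,\frac{\ch b^\nu_r(W,\C^2)-\cosh\frac e2\,\ch b^\nu_r(W,N_\C)}{2\sinh\frac e2}\right\}^{(2d)}.
\]
Each $h_r$ is an integral linear combination, with coefficients depending only on $\nu$ and $r$, of the forms $H_0,\dots,H_r$, where
\[
H_j=\left\{\Ah\,\frac{\ch B_j(W,\C^2)-\cosh\frac e2\,\ch B_j(W,N_\C)}{2\sinh\frac e2}\right\}^{(2d)}.
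\]
\end{theorem}

\begin{proof}
By linearity, $h_r=[\sum_jH_jt^j]_{\nu,r}$, which proves the last assertion. With $F=F_{\delta,\eps}$, set
\[
P(\delta,\eps)=\left\{\frac{1-F'(e)}{F(e)}\prod_{j=1}^d\frac{x_j}{F(x_j)}\right\}^{(2d)}.
\]
Since $F=x+O(x^2)$, the expression in braces is a power series over $\Q[\delta,\eps]$, so $P$ is a polynomial. By \eqref{scale}, replacing $(\delta,\eps)$ by $(c^2\delta,c^4\eps)$ amounts to replacing $(x_j,e)$ by $(cx_j,ce)$ and multiplying the result by $c$. Hence
\[
P(c^2\delta,c^4\eps)=c^{d+1}P(\delta,\eps)=c^{2\nu}P(\delta,\eps).
\]

By \eqref{special}, \eqref{ch1} with $l=1$, and \eqref{ch2},
\[
P(\delta_2,\eps_2)=\left\{\frac{1-g(e)}{f(e)}\prod_{j=1}^d\frac{x_j}{f(x_j)}\right\}^{(2d)}=\sum_{j\ge0}H_jt^j.
\]
For $F(x)=2\tanh(x/2)$ we have $(1-F'(e))/F(e)=\frac12\tanh(e/2)$ and $\prod_j x_j/F(x_j)=2^{-d}\Lh$. So
\[
P(\tfrac14,\tfrac1{16})=2^{-2\nu}\Big\{\Lh\tanh\frac e2\Big\}^{(2d)}.
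\]
Lemma \ref{evaluate} now gives \eqref{formula}.
\end{proof}

\begin{remark}
For $\nu=2k+2$ we obtain
\[
\Big\{\Lh\tanh\frac e2\Big\}^{(8k+6)}=64\sum_{r=0}^{k+1}2^{6k-6r}h_r.
\]
This is \cite[Theorem 3.2]{HH}, except that in the arXiv version of that paper the sum stops at $r=k$. The last term is needed. In dimension $6$, with $p_1=\sum x_j^2$,
\[
\Big\{\Lh\tanh\frac e2\Big\}^{(6)}=\frac{p_1e}3-\frac{e^3}3,\qquad
64h_0=\frac{p_1e}3+\frac{e^3}6,\qquad h_1=-\frac{e^3}2.
\]
On $\C P^3$ with the hyperplane bundle, these forms integrate to $1$, $3/2$ and $-1/2$.
\end{remark}

\subsection{A formula in every even dimension}
The next statement is \cite[Theorem 3.3]{HH}. There the exponent $m$ is written $2n+\frac{1-(-1)^d}2$, and the series $\Theta_2(T_\C B-mN_\C,\C^2)$ is written $\Theta_2'(T_\C B,m,N_\C)$.

\begin{theorem}\label{thm2}
Let $\dim B=2d$, and let $d=m+2\nu$ with integers $m,\nu\ge0$. Then
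\[
\Big\{\Lh\tanh^m\frac e2\Big\}^{(2d)}
=\sum_{r=0}^{[\nu/2]}2^{d+\nu-6r}
\Big\{\Ah\,\ch b_r^\nu(T_\C B-mN_\C,\C^2)\,\sinh^m\frac e2\Big\}^{(2d)}.
\]
\end{theorem}

\begin{proof}
Take $P=\{F(e)^m\prod_jx_j/F(x_j)\}^{(2d)}$. By \eqref{scale}, $P(c^2\delta,c^4\eps)=c^{d-m}P=c^{2\nu}P$. By \eqref{special} and \eqref{ch1} with $l=-m$,
\begin{align*}
P(\delta_2,\eps_2)&=2^m\Big\{\Ah\,\ch\Theta_2(T_\C B-mN_\C,\C^2)\,\sinh^m\frac e2\Big\}^{(2d)},\\
P(\tfrac14,\tfrac1{16})&=2^{m-d}\Big\{\Lh\tanh^m\frac e2\Big\}^{(2d)}.
\end{align*}
Apply Lemma \ref{evaluate}.
\end{proof}

\section{Relations with the formulas of Liu and Han--Zhang}

Both theorems come from a series of the form
\[
\Phi_d[\phi]=\phi(e)\prod_{j=1}^d\frac{x_j}{F(x_j)},
\]
with $\phi=(1-F')/F$ or $\phi=F^m$. Now let $d=2\nu$ and $\phi=F'$. By \eqref{scale}, Lemma \ref{evaluate} applies to $\{\Phi_d[F']\}^{(2d)}$. Together with \eqref{special}--\eqref{ch2}, it gives
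\[
\left\{\frac{\Lh}{\cosh^2\frac e2}\right\}^{(4\nu)}
=\sum_{r=0}^{[\nu/2]}2^{3\nu-6r}\Big\{\Ah\,\ch b_r^\nu(T_\C B,N_\C)\,\cosh\frac e2\Big\}^{(4\nu)}.
\]
This is the formula of Han and Zhang for the tangent bundle \cite[(2.40), (A.2)]{HZ}. The choice $\phi=1$ gives the corresponding formula of Liu \cite{Liu}.

If $\phi(0)=0$, then setting $x_{d+1}=e$ and dividing by $e$ turns $\Phi_{d+1}[\phi]$ into $\Phi_d[\phi/F]$. For $\phi=1-F'$, this carries the difference of the formulas of Liu and Han--Zhang to Theorem \ref{thm1}. For $\phi=F^{m+1}$, it carries the case $(d+1,m+1)$ of Theorem \ref{thm2} to the case $(d,m)$. Han and Huang \cite[\S4]{HH} found these relations for characteristic numbers by integrating along the fibre. Here they are identities between the underlying polynomials.

\end{document}
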